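\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Spu}{\mathrm{Sp}_{\mathrm{u}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Katznelson-Tzafriri theorem on $L^p$-spaces]{The Katznelson-Tzafriri theorem without spectral synthesis on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For bounded representations of abelian semigroups on Hilbert space, the Katznelson-Tzafriri theorem is known to require no assumption of spectral synthesis. This paper extends that result to a class of bounded representations on $L^p$-spaces, $1<p<\infty$, which is unrestricted for $p=2$, and to all contractive representations on $L^p$-spaces, $1\le p\le\infty$. Both extensions are quantified, and in the contractive case the bound obtained is the best one that depends only on the unitary spectrum. A concluding example shows that, for every finite $p\ne2$, the result fails for isometries on subspaces of $L^p$ and for individual orbits.
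\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a power-bounded operator on a complex Banach space, and for $a\in\ell^1(\mathbb{Z}_+)$ put $\wh a(z):=\sum_{n\ge0}a(n)z^n$ and $\wh a(T):=\sum_{n\ge0}a(n)T^n$. The theorem of Katznelson and Tzafriri \cite{KT} asserts that
\begin{equation}\label{KT}
\lim_{n\to\infty}\|T^n\wh a(T)\|=0
\end{equation}
if $a$ is of spectral synthesis with respect to the peripheral spectrum $\sigma(T)\cap\mathbb{T}$. Versions for $C_0$-semigroups and for representations of abelian semigroups are found in \cite{BV}, \cite{ESZ} and \cite{Vu}; see \cite{BS1} for a survey. A necessary condition for \eqref{KT} is that $\wh a$ vanish on $\sigma(T)\cap\mathbb{T}$. When all Banach spaces are admitted, the stronger hypothesis of synthesis cannot be weakened, as is noted in \cite{KT} and, for $C_0$-semigroups, in \cite{CNV}.

On Hilbert space the necessary condition is sufficient. This is due to Esterle, Strouse and Zouakia \cite{ESZ2} for contractions, to L\'eka \cite{Leka} for power-bounded operators, and to Seifert \cite[Theorem~3.1]{Sei} for bounded representations of abelian semigroups. For a Hilbert space contraction, Mustafayev \cite{Mus} and Zarrabi \cite{Zarr} identified the limit in \eqref{KT} as the maximum of $|\wh a|$ on $\sigma(T)\cap\mathbb{T}$. On other spaces, synthesis has been removed for operators with a large functional calculus: for polynomially bounded operators in \cite{KvN}, and for operators and $C_0$-semigroups with an analytic Besov calculus in \cite{BS2} and \cite{BS3}. Contractions on $L^p$, $p\ne2$, need not have either calculus. The closest earlier result on $L^p$ appears to be that of Gardella and Thiel \cite{GT}. They describe the Banach algebra generated by an invertible isometry and its inverse and show that it is semisimple, which settles the case of a single invertible isometry.

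The aim here is to carry \cite[Theorem~3.1]{Sei} from Hilbert space to $L^p$-spaces. The main result, Theorem~\ref{main}, contains that theorem as the case $p=2$. For a single operator it shows, in particular, that \eqref{KT} is equivalent to the vanishing of $\wh a$ on $\sigma(T)\cap\mathbb{T}$ for every contraction on $L^p$, $1\le p\le\infty$, and for every operator on $L^p$, $1<p<\infty$, whose powers are bounded in the regular norm. Section~3 treats bounded representations by means of transference and interpolation. Section~4 treats contractive representations, and Theorem~\ref{contr} there gives the optimal spectral bound for the limit. Section~5 shows that the results pass neither to subspaces of $L^p$ nor to individual orbits. The case of a bounded representation on $L^p$, $p\ne2$, which satisfies no further condition is not decided here. Notation and standard facts are collected in Section~2.

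\section{Preliminaries}

The setting is that of \cite[Section~2]{Sei}, whose standing hypotheses remain in force. Thus $S$ is a measurable subsemigroup, with non-empty interior, of a locally compact abelian group $G=S-S$ with Haar measure $\mu$ and dual group $\Gamma$. It is directed by writing $s\succeq t$ when $s-t\in S\cup\{0\}$. A \textsl{F\o lner net} is a net $(F_\alpha)$ of compact non-null subsets of $S$ such that $\mu(F_\alpha\bigtriangleup(F_\alpha+s))/\mu(F_\alpha)\to0$ uniformly for $s$ in compact subsets of $S$. Every point of $G$ has a neighbourhood that is translated into $S$ by some element of $S$. Hence every compact set $K\subset G$ satisfies $s+K\subset S$ for all sufficiently large $s\in S$.

For $c\in L^1(G)$, $g\in G$ and $\chi\in\Gamma$, let $c_g(t):=c(t-g)$ and $\wh c(\chi):=\int_Gc(t)\chi(t)\,\dd t$, and regard $L^1(S)$ as a subalgebra of $L^1(G)$. Given a closed set $\Lambda\subset\Gamma$, the ideals $J_\Lambda$ and $K_\Lambda$ consist of those $c\in L^1(G)$ for which $\wh c$ vanishes near $\Lambda$ and on $\Lambda$, respectively. A \textsl{coset} always means a coset of a closed subgroup of $\Gamma$, that is, a set $\chi H^\perp$ where $H$ is a closed subgroup of $G$. The following facts are proved in \cite[Sections~2.6, 7.2 and 7.5]{Rudin}.
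\begin{enumerate}
\item[(F1)] If $K\subset O\subset\Gamma$ with $K$ compact and $O$ open, there is $c\in L^1(G)$ such that $0\le\wh c\le1$, $\wh c=1$ on $K$ and $\supp\wh c\subset O$.
\item[(F2)] Given $b\in L^1(G)$ and $\chi\in\Gamma$, there is $d\in L^1(G)$ of arbitrarily small norm such that $\wh d=\wh b(\chi)-\wh b$ near $\chi$. An ideal whose zero set omits $\chi$ contains a function whose transform equals $1$ near $\chi$.
\item[(F3)] A closed ideal with zero set $\Lambda$ contains $J_\Lambda$. It equals $K_\Lambda$ if $\Lambda$ is empty or a coset.
\end{enumerate}

Let $\mathcal{P}$ be the set of non-negative $\phi\in C_c(G)$ with $\|\phi\|_1=1$ and $\supp\phi\subset S$. It is convex and closed under convolution. By the amenability of $G$ and a translation, for all $\varepsilon>0$, $s\in S$ and compact $K\subset G$ there exists
\begin{equation}\label{reiter}
\phi\in\mathcal{P}\quad\text{with}\quad\supp\phi\subset s+S\quad\text{and}\quad\sup_{g\in K}\|\phi_g-\phi\|_1<\varepsilon.
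\end{equation}

All Banach spaces are complex, and \textsl{representations} are strongly continuous. For a bounded representation $T$ of $S$, write $M:=\sup_{s\in S}\|T(s)\|$ and $\wh a(T):=\int_Sa(s)T(s)\,\dd s$ for $a\in L^1(S)$, the integral being a strong one. The \textsl{unitary spectrum} of $T$ is
$$\Spu(T):=\big\{\chi\in\Gamma:|\wh a(\chi)|\le\|\wh a(T)\|\text{ for all }a\in L^1(S)\big\}.$$
It is $\sigma(T)\cap\mathbb{T}$ for a single operator, and $\sigma(A)\cap\ii\mathbb{R}$ for a $C_0$-semigroup with generator $A$. Suprema over the empty set are taken to be zero.

Ultrapowers destroy strong continuity, which is restored as follows. A \textsl{covariant pair} $(V,\pi)$ on a Banach space $E$ consists of a possibly discontinuous action $V$ of $G$ by linear isometries and a contractive homomorphism $\pi:L^1(G)\to\mathcal{B}(E)$ such that $V(g)\pi(c)=\pi(c)V(g)=\pi(c_g)$. Fix an approximate identity $(k_\beta)$ of $L^1(G)$ consisting of non-negative functions of norm one. The \textsl{essential part} $E_0:=\{y\in E:\pi(k_\beta)y\to y\}$ is the closed span of the ranges of the operators $\pi(c)$. Since $g\mapsto c_g$ is continuous and $c*d=\int_Gc(g)d_g\,\dd g$, the restriction $V_0$ of $V$ to $E_0$ is a representation and $\wh c(V_0)=\pi(c)|_{E_0}$. Moreover $\|\wh c(V_0)\|=\|\pi(c)\|$, because $\pi(c)\pi(k_\beta)\to\pi(c)$ in norm.

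Finally, the following classical results will be needed. Here $1\le q<\infty$, and measures are arbitrary.
\begin{enumerate}
\item[(L1)] Ultrapowers and closed sublattices of $L^q$-spaces are $L^q$-spaces in the induced order. An ultrapower of a commutative $C^*$-algebra is again one, and its dual is an $L^1$-space; see \cite{Hein} and \cite{Lacey}.
\item[(L2)] The range of a contractive projection on an $L^q$-space is isometric to an $L^q$-space (Douglas, And\^o, Tzafriri); see \cite{BL}.
\item[(L3)] In an $L^1$-space the sets $\{y:|y|\le w\}$ are weakly compact. Every bounded operator $K$ on such a space has a modulus $|K|\ge0$, of the same norm, with $|Ky|\le|K||y|$ for all $y$; see \cite{Sch}.
\item[(L4)] If $q\ne2$, isometries of $L^q$-spaces preserve disjointness \cite{Lam}. Hence conjugation by an invertible isometry permutes the band projections.
\end{enumerate}

\section{A Katznelson-Tzafriri type result on $L^p$-spaces}

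Let $\HH$ be a Hilbert space, let $X=L^p(\nu;\HH)$ with $1<p<\infty$, and write $|x|$ for the pointwise norm of $x\in X$. For $B\in\mathcal{B}(X)$ and $1\le r<\infty$, let $\|B\|_{(r)}\in[0,\infty]$ be the least constant $C$ such that
$$\Big\|\Big(\sum\nolimits_k|Bx_k|^r\Big)^{1/r}\Big\|_p\le C\,\Big\|\Big(\sum\nolimits_k|x_k|^r\Big)^{1/r}\Big\|_p$$
for all finite families $(x_k)$ in $X$. The Khintchine-Kahane inequality gives $\|B\|_{(2)}\le\kappa_p\|B\|$, where $\kappa_p$ depends only on $p$. For a representation $T$ on $X$, put $M_r:=\sup_{s\in S}\|T(s)\|_{(r)}$. Thus $M_2$ is finite whenever $T$ is bounded.

\begin{thm}\label{main}
Let $T$ be a bounded representation of $S$ on $X$, and assume one of the following:
\begin{enumerate}
\item[(A)] $X=L^p(\nu;\HH)$ with $1<p<\infty$, and either $p=2$ or $M_r<\infty$ for some $r\in[1,\infty)$ such that $p$ lies strictly between $2$ and $r$;
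\item[(B)] $T$ is contractive, and $X=L^p(\nu)$ with $1\le p<\infty$ or $X=C_0(\Omega)$ with $\Omega$ locally compact.
\end{enumerate}
Then, for each $a\in L^1(S)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\wh a$ vanishes on $\Spu(T)$;
\item[(ii)] for every F\o lner net $(F_\alpha)$ and every $\chi\in\Spu(T)$,
$$\lim_\alpha\frac{1}{\mu(F_\alpha)}\bigg\|\int_{F_\alpha}\overline{\chi(s)}T(s)\wh a(T)\,\dd s\bigg\|=0;$$
\item[(iii)] $\lim_{s\to\infty}\|T(s)\wh a(T)\|=0$.
\end{enumerate}
\end{thm}

\begin{rem}\label{dom}
Case (A) with $p=2$ is \cite[Theorem~3.1]{Sei}. Case (A) also holds, for any $p\in(1,\infty)$, if there are positive operators $A_s$ on $L^p(\nu)$ such that $|T(s)x|\le A_s|x|$ for all $x\in X$ and $D:=\sup_s\|A_s\|<\infty$, for then $M_r\le D$ for all $r$. This covers bounded representations on $L^p(\nu)$ by positive operators and, more generally, those that are bounded in the regular norm. The spaces $C_0(\Omega)$ in (B) include all $L^\infty$-spaces, and they will be referred to as the case $p=\infty$.
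\end{rem}

The substance of Theorem~\ref{main} is the implication (i)$\implies$(iii). In case (B) it is proved in Section~4, and in case (A) it follows from the next estimate.

\begin{thm}\label{quant}
Let $T$ be a bounded representation of $S$ on $L^p(\nu;\HH)$, where $1<p<\infty$. Let $a\in L^1(S)$ and $m:=\sup\{|\wh a(\chi)|:\chi\in\Spu(T)\}$. If $M_r<\infty$ and $\frac1p=\frac\theta2+\frac{1-\theta}r$ with $0<\theta<1$, then
\begin{equation}\label{holder}
\limsup_{s\to\infty}\|T(s)\wh a(T)\|\le M^2(M_2m)^\theta(M_r\|a\|_1)^{1-\theta}.
\end{equation}
If $p=2$, the left-hand side is at most $M^2m$.
\end{thm}

The proof rests on three lemmas, none of which uses the geometry of $X$. The first is the classical theorem (see \cite[Theorem~4.3]{BV}) in a form that applies to functions on $G$.

\begin{lem}\label{semi}
Let $T$ be a bounded representation of $S$ on a Banach space, and let $\Lambda:=\Spu(T)$. The formula $\|a\|_T:=\limsup_{s\to\infty}\|T(s)\wh a(T)\|$, $a\in L^1(S)$, extends to a translation-invariant seminorm on $L^1(G)$ which vanishes on $J_\Lambda$ and satisfies
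$$\sup_{\chi\in\Lambda}|\wh c(\chi)|\le\|c\|_T\le M\|c\|_1,\qquad c\in L^1(G).$$
\end{lem}

\begin{proof}
For $a\in L^1(S)$ and $s\in S$, one has $\wh{a_s}(T)=T(s)\wh a(T)$ and $|\wh{a_s}|=|\wh a|$ on $\Gamma$. This gives the two inequalities on $L^1(S)$, and also $\|a_s\|_T=\|a\|_T$. For compactly supported $c\in L^1(G)$ one may therefore set $\|c\|_T:=\|c_s\|_T$ for any $s\in S$ with $s+\supp c\subset S$, and then extend to $L^1(G)$ by continuity. The extension is translation invariant and satisfies the same inequalities. Furthermore,
$$\|c*d\|_T\le\|d\|_1\|c\|_T\quad\text{and}\quad\|c*b\|_T\le\|\wh b(T)\|\,\|c\|_T$$
for $c,d\in L^1(G)$ and $b\in L^1(S)$. The first follows from $c*d=\int_Gd(g)c_g\,\dd g$. The second is clear for $c\in L^1(S)$ and extends by translation and density. In particular, the kernel of $\|\cdot\|_T$ is a closed ideal.

Let $\chi\in\Gamma\setminus\Lambda$, and choose $b\in L^1(S)$ with $\wh b(\chi)=1$ and $\|\wh b(T)\|<1$. By (F2) there is $d\in L^1(G)$ such that $\|d\|_1<1-\|\wh b(T)\|$ and $\wh b+\wh d=1$ on an open neighbourhood $O$ of $\chi$. Choose $c$ with $\wh c(\chi)=1$ and $\supp\wh c\subset O$. Then $c=c*b+c*d$, so $\|c\|_T\le(\|\wh b(T)\|+\|d\|_1)\|c\|_T$ and hence $\|c\|_T=0$. The zero set of the kernel therefore lies in $\Lambda$, and (F3) completes the proof.
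\end{proof}

Given $1\le p\le\infty$, let $Z:=L^p(G;X)$, to be read as $C_0(G;X)$ if $p=\infty$. For $u\in Z$, $B\in\mathcal{B}(X)$, $g\in G$ and $s\in S$, define
$$(\lambda(g)u)(t):=u(t+g),\qquad(\wt Bu)(t):=Bu(t),\qquad R(s):=\wt T(s)\lambda(-s).$$
Then $\lambda$ is an isometric representation of $G$, and it commutes with the bounded representations $\wt T$ and $R$ of $S$. The next lemma is a variant of the transference argument of Coifman and Weiss \cite{CW}. The additional point is that the test functions are almost fixed by $R$.

\begin{lem}\label{test}
Let $T$ be a bounded representation of $S$ on a Banach space $X$, and let $a\in L^1(S)$. There is a net $(u_\alpha)$ in $Z$ such that $\|u_\alpha\|\le M$, $\|\wh\phi(R)u_\alpha-u_\alpha\|\to0$ for every $\phi\in\mathcal{P}$, and $\|a\|_T\le M\liminf_\alpha\|\wh a(\lambda)u_\alpha\|$. Consequently
\begin{equation}\label{transfer}
\|c\|_T\le M^2\|\wh c(\lambda)\|\quad\text{and}\quad\|c\|_T\le M^2\|\wh c(\lambda)\wh\phi(R)\|
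\end{equation}
for all $c\in L^1(G)$ and $\phi\in\mathcal{P}$.
\end{lem}

\begin{proof}
Let $\alpha=(K,\varepsilon)$, with $K\subset G$ compact and $\varepsilon>0$. There is a non-negative $\psi\in C_c(G)$, supported in $S$, such that $\|\psi\|_p=1$ and $\|\psi_g-\psi\|_p<\varepsilon$ for $g\in K$. Indeed, for $p<\infty$ take $\psi=\phi^{1/p}$ with $\phi$ as in \eqref{reiter} for a smaller value of $\varepsilon$, and for $p=\infty$ take a translate of the convolution of $\phi^{1/2}$ with its reflection. Choose $n\in S$ and a unit vector $x\in X$ such that $n-\supp\psi\subset S$ and $\|T(n)\wh a(T)x\|>\|a\|_T-\varepsilon$. Put $u_\alpha(t):=\psi(t)T(t)x$ for $t\in S$, and $u_\alpha(t):=0$ otherwise.

Clearly $\|u_\alpha\|\le M$. For $s\in S$, the function $R(s)u_\alpha$ equals $\psi(t-s)T(t)x$ at $t\in S$ and vanishes off $S$. Hence
$$\|\lambda(s)u_\alpha-\wt T(s)u_\alpha\|=\|u_\alpha-R(s)u_\alpha\|\le M\|\psi_s-\psi\|_p.$$
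The right-hand side is at most $2M$ and tends to zero uniformly for $s$ in compact sets as $K$ increases and $\varepsilon\to0$. Thus $\wh\phi(R)u_\alpha-u_\alpha\to0$ for $\phi\in\mathcal{P}$, and $\wh a(\lambda)u_\alpha-\wh a(\wt T)u_\alpha\to0$. For $t\in\supp\psi$, writing $T(n)=T(n-t)T(t)$ shows that $M\|T(t)\wh a(T)x\|>\|a\|_T-\varepsilon$. Therefore $M\|\wh a(\wt T)u_\alpha\|\ge\|a\|_T-\varepsilon$, which proves the first assertion. This gives \eqref{transfer} for $c\in L^1(S)$. Both sides of each inequality are continuous and translation invariant in $c$, so the general case follows.
\end{proof}

When $X=L^p(\nu;\HH)$, the same formulas make sense on the spaces
$$Z_r:=L^p\big(\nu;L^r(G;\HH)\big),\qquad1\le r<\infty,$$
in which $X\otimes C_c(G)$ is dense. Here $\wt B=B\otimes I$, and testing on step functions on $G$ shows that the norm of $\wt B$ on $Z_r$ is at most $\|B\|_{(r)}$. So if $M_r<\infty$, then $\wt T$ and $R$ are representations on $Z_r$ with bound $M_r$. By Fubini's theorem, $Z_p=Z$.

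\begin{lem}\label{kernel}
Let $T$ be a bounded representation of $S$ on $X$, and let $c\in L^1(G)$. Then
$$\inf_{\phi\in\mathcal{P}}\|\wh c(\lambda)\wh\phi(R)\|\le\kappa\|c\|_T,$$
where $\kappa=1$ if the operators act on $Z$, and $\kappa=\kappa_p$ if $X=L^p(\nu;\HH)$ and they act on $Z_2$.
\end{lem}

\begin{proof}
In either case $\|\wt B\|\le\kappa\|B\|$ for all $B\in\mathcal{B}(X)$. By translation and density it suffices to consider $c\in L^1(S)$. For $s\in S$ one has $\wt T(s)\wh\phi(R)=\lambda(s)\wh{\phi_s}(R)$, so
$$\big\|\big(\wh c(\lambda)-\wh c(\wt T)\big)\wh\phi(R)\big\|\le\kappa M\int_S|c(s)|\,\|\phi-\phi_s\|_1\,\dd s.$$
On the other hand,
$$\|\wh c(\wt T)\wh\phi(R)\|=\bigg\|\int_S\phi(s)\lambda(-s)\wt T(s)\wh c(\wt T)\,\dd s\bigg\|\le\kappa\sup_{s\in\supp\phi}\|T(s)\wh c(T)\|.$$
The result now follows by choosing $\phi$ according to \eqref{reiter}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
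Let $\Lambda:=\Spu(T)$ and $\varepsilon>0$. The set on which $|\wh a|\ge m+\varepsilon$ is compact and disjoint from $\Lambda$. By (F1) there is $k\in J_\Lambda$ with $0\le\wh k\le1$ and $\wh k=1$ on this set. Put $j:=a*k$ and $b:=a-j$. Then $\|j\|_T=0$ by Lemma~\ref{semi}. Also $\|\wh b\|_\infty\le m+\varepsilon$, so by Plancherel's theorem in $L^2(G;\HH)$ the norm of $\wh b(\lambda)$ on $Z_2$ is at most $m+\varepsilon$. If $p=2$, then \eqref{transfer} gives $\|a\|_T=\|b\|_T\le M^2(m+\varepsilon)$, as required.

In general, use Lemma~\ref{kernel} to choose $\phi\in\mathcal{P}$ such that $\wh j(\lambda)\wh\phi(R)$ has norm at most $\varepsilon$ on $Z_2$. The operator $Q:=\wh a(\lambda)\wh\phi(R)$ then satisfies
$$\|Q\|_{\mathcal{B}(Z_2)}\le M_2(m+\varepsilon)+\varepsilon\quad\text{and}\quad\|Q\|_{\mathcal{B}(Z_r)}\le M_r\|a\|_1.$$
Note that $\|b\|_1$, over which there is no control, enters neither estimate. The definitions of $Q$ on $Z_2$, $Z_r$ and $Z_p$ agree on $X\otimes C_c(G)$, which is dense in $Z_2\cap Z_r$, and $Z_p=[Z_2,Z_r]_{1-\theta}$ isometrically by \cite[Theorem~5.1.2]{BeLo}. Hence, by \eqref{transfer} and complex interpolation,
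$$\|a\|_T\le M^2\|Q\|_{\mathcal{B}(Z_p)}\le M^2\big(M_2(m+\varepsilon)+\varepsilon\big)^\theta(M_r\|a\|_1)^{1-\theta}.$$
Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (i)$\implies$(iii) follows from Theorem~\ref{quant} in case (A) and from Theorem~\ref{contr} below in case (B). Its converse is contained in Lemma~\ref{semi}. The equivalence of (i) and (ii) holds on any Banach space; compare \cite[Lemma~3.3]{Sei}. Indeed, let $\chi\in\Spu(T)$ and $b_\alpha:=\mu(F_\alpha)^{-1}\overline\chi\,1_{F_\alpha}$. The expression in (ii) is $\|\wh{b_\alpha*a}(T)\|$. It is at least $|\wh{b_\alpha*a}(\chi)|=|\wh a(\chi)|$, and it is at most $M|\wh a(\chi)|+o(1)$ because
$$\|b_\alpha*a-\wh a(\chi)b_\alpha\|_1\le\int_S|a(s)|\frac{\mu(F_\alpha\bigtriangleup(F_\alpha+s))}{\mu(F_\alpha)}\,\dd s\to0.\qedhere$$
\end{proof}

\begin{rem}
In the situation of Remark~\ref{dom}, taking $r=1$ or letting $r\to\infty$ in \eqref{holder} gives the bound $D^3m^\theta\|a\|_1^{1-\theta}$ with $\theta=2/\max\{p,p'\}$, where $p'$ is the conjugate exponent. No larger $\theta$ is possible. To see this, let $T$ be the shift on $\ell^p(\mathbb{Z})$ and $a$ a Rudin-Shapiro sequence of length $n$. Then $\|a\|_1=n$ and $m=O(n^{1/2})$, while $\|a\|_T\ge n^{1/\min\{p,p'\}}$.
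\end{rem}

\section{Sharp bounds for contractive representations}

If $T$ is contractive, then $\|T(s)\wh a(T)\|$ decreases as $s\to\infty$, and its limit is $\|a\|_T$. On $L^p$ this limit turns out to be controlled by the cosets contained in the unitary spectrum.

Given a coset $C=\chi H^\perp$, let $\lambda_C(g)$ be $\chi(g)$ times translation by $g+H$, acting on $L^p(G/H)$, or on $C_0(G/H)$ if $p=\infty$. For $a\in L^1(G)$ put
$$\|a\|_{p,C}:=\|\wh a(\lambda_C)\|.$$
If $b\in L^1(G/H)$ is obtained by integrating $a\chi$ over the cosets of $H$, then $\wh b(\gamma)=\wh a(\chi\gamma)$ for $\gamma\in H^\perp$, and $\|a\|_{p,C}$ is the norm of convolution by $b$ on $L^p(G/H)$. In other words, it is the $L^p$-multiplier norm of the restriction of $\wh a$ to $C$. It does not depend on the choice of $\chi\in C$, and it is zero if $\wh a$ vanishes on $C$. Moreover, $\|a\|_{2,C}=\sup_C|\wh a|$ and $\|a\|_{1,C}=\|a\|_{\infty,C}=\|b\|_1$, while $\|a\|_{p,\{\chi\}}=|\wh a(\chi)|$ for all $p$.

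\begin{thm}\label{contr}
Let $1\le p\le\infty$, let $T$ and $X$ be as in case \textup{(B)} of Theorem~\ref{main}, and let $\Lambda:=\Spu(T)$. Then, for all $a\in L^1(S)$,
\begin{equation}\label{coset}
\sup_{\chi\in\Lambda}|\wh a(\chi)|\le\lim_{s\to\infty}\|T(s)\wh a(T)\|\le\sup\big\{\|a\|_{p,C}:C\subset\Lambda\text{ is a coset}\big\}.
\end{equation}
For each $p$ and each non-empty closed set $\Lambda\subset\Gamma$, there is such a representation with unitary spectrum $\Lambda$ for which the second inequality is an equality for all $a$.
\end{thm}

The first step replaces $T$ by an isometric representation of $G$. The usual limit isometric representation need not act on an $L^p$-space, so the fixed space of $R$ in an ultrapower is used in its place. Ultrapowers and contractive projections were combined earlier by Gl\"uck \cite{Glu}, in a study of the spectra of contraction semigroups on real $L^p$-spaces.

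\begin{prp}\label{reduce}
Let $T$ be as in Theorem~\ref{contr}, and let $a\in L^1(S)$. Put $q:=p$ if $p<\infty$ and $q:=1$ if $p=\infty$. There is an isometric representation $U$ of $G$ on an $L^q$-space such that $\|\wh c(U)\|\le\|c\|_T$ for all $c\in L^1(G)$, with equality for $c=a$.
\end{prp}

\begin{proof}
Let $(u_\alpha)$ be the net given by Lemma~\ref{test}, and let $E$ be the ultrapower of $Z$ along an ultrafilter which refines the order filter of its index set. Denote by $V(g)$ and $\pi(c)$ the operators on $E$ induced by $\lambda(g)$ and $\wh c(\lambda)$, and by $\mathcal{K}$ the set of operators induced by the $\wh\phi(R)$ with $\phi\in\mathcal{P}$. By Lemmas~\ref{test} and \ref{kernel}, the following hold:
\begin{enumerate}
\item[(a)] $(V,\pi)$ is a covariant pair, and $\pi(c)$ is positive when $c\ge0$;
\item[(b)] $\mathcal{K}$ is a convex abelian semigroup of contractions commuting with $V$ and $\pi$, and $\inf_{K\in\mathcal{K}}\|\pi(c)K\|\le\|c\|_T$ for all $c\in L^1(G)$;
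\item[(c)] there is $u\in E$, fixed by $\mathcal{K}$, with $\|u\|\le1$ and $\|\pi(a)u\|\ge\|a\|_T$.
\end{enumerate}
If $p<\infty$, then $E$ is an $L^q$-space by (L1). If $p=\infty$, then $E$ is a commutative $C^*$-algebra, so $E^*$ is an $L^1$-space. The vector $v:=\pi(a)u$ is fixed by $\mathcal{K}$, so the adjoints of the operators in $\mathcal{K}$ preserve the non-empty weak* compact convex set $\{w\in E^*:\|w\|\le1,\ \langle v,w\rangle=\|v\|\}$. By the Markov-Kakutani theorem they have a common fixed point $w$ in this set, and $\|\pi(a)^*w\|\ge\|v\|\ge\|a\|_T$. Thus (a), (b) and (c) hold for the adjoint operators on $E^*$. In all cases, therefore, $E$ may be assumed to be an $L^q$-space.

The essential part $E_0$ is a sublattice of $E$. Indeed, it is closed under complex conjugation. Given $y\in E_0$, put $z_\beta:=\pi(k_\beta)|y|$. Since $z_\beta\ge|\pi(k_\beta)y|\to|y|$, one has $(|y|-z_\beta)^+\to0$. As $\|z_\beta\|\le\|y\|$, it follows that
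$$\|y\|^q+\|(z_\beta-|y|)^+\|^q\le\big\||y|\vee z_\beta\big\|^q=\big\|z_\beta+(|y|-z_\beta)^+\big\|^q\le\|y\|^q+o(1).$$
Hence $z_\beta\to|y|$, which means that $|y|\in E_0$. So $E_0$ is an $L^q$-space, and it is invariant under $\mathcal{K}$. Let $Y:=\{y\in E_0:Ky=y\text{ for all }K\in\mathcal{K}\}$.

There is a $\mathcal{K}$-invariant closed sublattice $E_1$ of $E_0$ which contains $Y$ and in which all $\mathcal{K}$-orbits are relatively weakly compact. If $q>1$, take $E_1:=E_0$. If $q=1$, let $E_1$ be the closed ideal of $E_0$ generated by $Y$. For $y\in Y$ and $K\in\mathcal{K}$, the modulus of $K$ on $E_0$ is a contraction with $|y|\le|K||y|$, and so $|K||y|=|y|$. Consequently $\mathcal{K}$ preserves each of the sets $\{z\in E_0:|z|\le|y_1|+\dots+|y_n|\}$ with $y_1,\dots,y_n\in Y$. These sets are weakly compact by (L3) and their union is dense in $E_1$, so $E_1$ has the required properties.

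The closure of $\mathcal{K}|_{E_1}$ in the weak operator topology is thus compact and convex. The Markov-Kakutani theorem, applied to left multiplication, provides an element $P$ of this closure with $KP=P$ for all $K\in\mathcal{K}$. This $P$ is a contractive projection of $E_1$ onto $Y$, so $Y$ is isometric to an $L^q$-space by (L2).

Let $U:=V|_Y$. This is an isometric representation with $\wh c(U)=\pi(c)|_Y$. Since $\pi(c)=\pi(c)K$ on $Y$ for all $K\in\mathcal{K}$, (b) gives $\|\wh c(U)\|\le\|c\|_T$. Finally, the vectors $\pi(k_\beta)u$ lie in the unit ball of $Y$ and $\pi(a)\pi(k_\beta)u\to\pi(a)u$, so (c) gives $\|\wh a(U)\|\ge\|a\|_T$.
\end{proof}

The second step concerns isometric representations. For $G=\mathbb{Z}$ a more precise description is given in \cite{GT}. The argument below adapts the one by which the Connes spectrum is shown to be a group \cite{Con}. It exploits the fact that cosets are sets of spectral synthesis even when $\Lambda$ is not.

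\begin{prp}\label{isom}
Let $U$ be an isometric representation of $G$ on an $L^q$-space $Y$, where $1\le q<\infty$ and $q\ne2$. Let $\Lambda\subset\Gamma$ be a closed set such that $\wh j(U)=0$ for all $j\in J_\Lambda$. If $a\in L^1(G)$ and $\wh a(U)\ne0$, there is a coset $C\subset\Lambda$ such that $\|\wh a(U)\|\le\|a\|_{q,C}$.
\end{prp}

\begin{proof}
Let $\mathfrak{B}$ be the complete Boolean algebra of band projections on $Y$, and let $\mathfrak{E}$ be the subalgebra of those which commute with $U$. For disjoint $e,e'\in\mathfrak{E}$, the norm of $(e+e')\wh a(U)$ is the larger of the norms of $e\wh a(U)$ and $e'\wh a(U)$. So the $e\in\mathfrak{E}$ with $\|e\wh a(U)\|<\|\wh a(U)\|$ form a proper ideal, and there is an ultrafilter $\mathfrak{x}$ in $\mathfrak{E}$ such that $\|e\wh a(U)\|=\|\wh a(U)\|$ for all $e\in\mathfrak{x}$. Consider the ideal
$$\mathcal{I}:=\{c\in L^1(G):e\wh c(U)=0\text{ for some }e\in\mathfrak{x}\}$$
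and its zero set $C$. Since $J_\Lambda\subset\mathcal{I}$, one has $C\subset\Lambda$. Every $c\in\mathcal{I}$ satisfies $\|a-c\|_1\ge\|\wh a(U)\|$, so $\mathcal{I}$ is not dense, and $C$ is non-empty by (F3).

Two observations are needed to show that $C$ is a coset. First, for $c\in L^1(G)$ let $e(c)$ be the projection onto the band generated by the range of $\wh c(U)$. It belongs to $\mathfrak{E}$ by (L4), and the ranges of the operators $f\wh c(U)$, $f\in\mathfrak{B}$, span a dense subspace of $e(c)Y$. Since $(I-e(c))\wh c(U)=0$, one has $e(c)\in\mathfrak{x}$ whenever $c\notin\mathcal{I}$.

Secondly, for $f\in\mathfrak{B}$ and $\sigma\in M(G)$ put $f^\sigma:=\int_GU(g)fU(-g)\,\dd\sigma(g)$. By (L4), this operator commutes with $\mathfrak{B}$. If also $\rho,\rho'\in M(G)$, then
$$\wh\rho(U)f^\sigma\wh{\rho'}(U)=\int_{G\times G}U(s)fU(t)\,\dd\omega(s,t),$$
where $\omega$ is the image of $\rho\otimes\sigma\otimes\rho'$ under $(s,g,t)\mapsto(s+g,t-g)$. Computing the Fourier-Stieltjes transform of $\omega$ and using the uniqueness theorem on $G\times G$ shows that
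\begin{equation}\label{vanish}
\wh\rho(U)f^\sigma\wh{\rho'}(U)=0\quad\text{if}\quad\wh\rho(\gamma)\,\wh\sigma(\gamma\overline{\gamma'})\,\wh{\rho'}(\gamma')=0\text{ for all }\gamma,\gamma'\in\Gamma.
\end{equation}

Now let $\chi_1,\chi_2,\chi_3\in C$, and suppose that $\chi_4:=\chi_1\overline{\chi_2}\chi_3\notin C$. By (F2) there are $c_4\in L^1(G)$ and $e\in\mathfrak{x}$ such that $\wh{c_4}=1$ near $\chi_4$ and $e\wh{c_4}(U)=0$. By (F1) there are $d,c_1,c_2,c_3\in L^1(G)$ such that $\wh{c_i}(\chi_i)=1$ for $i=1,2,3$ and
$$\wh{c_4}=1\text{ on }(\supp\wh d\,)(\supp\wh{c_3}),\qquad\wh d=1\text{ on }(\supp\wh{c_1})(\supp\wh{c_2})^{-1}.$$
None of $c_1,c_2,c_3$ belongs to $\mathcal{I}$. For every $f\in\mathfrak{B}$, \eqref{vanish} gives
$$(I-\wh{c_4}(U))f^d\,\wh{c_3}(U)=0\quad\text{and}\quad\wh{c_1}(U)(f-f^d)\wh{c_2}(U)=0.$$
By the first identity, $ef^d\wh{c_3}(U)=0$. Since $ef^d$ commutes with $\mathfrak{B}$, it follows that $e'f^d=0$, where $e':=e\,e(c_3)\in\mathfrak{x}$. The second identity now yields $e'\wh{c_1}(U)f\wh{c_2}(U)=0$ for all $f\in\mathfrak{B}$, and hence $e'e(c_2)\wh{c_1}(U)=0$. Since $e'e(c_2)\in\mathfrak{x}$, this means that $c_1\in\mathcal{I}$, a contradiction. Thus $C$ is a non-empty closed set with $CC^{-1}C\subset C$, and so it is a coset $\chi H^\perp$. By (F3), the closure of $\mathcal{I}$ is $K_C$.

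Direct $\mathfrak{x}$ downwards, and let $E$ be the ultrapower of $Y$ along an ultrafilter on the set $\mathfrak{x}$ which refines the order filter. Let $V(g)$ be induced by $U(g)$, and let $\pi(c)$ be induced by the family $(e\wh c(U))_{e\in\mathfrak{x}}$. Then $(V,\pi)$ is a covariant pair, $\|\pi(a)\|=\|\wh a(U)\|$, and $\pi$ vanishes on $\mathcal{I}$ and therefore on $K_C$. For $h\in H$ and $c\in L^1(G)$, the function $c_h-\chi(h)c$ lies in $K_C$. Hence $V_0(h)=\chi(h)I$ on the essential part $E_0$, and $\overline\chi V_0$ defines an isometric representation $W$ of $G/H$ on $E_0$. With $b\in L^1(G/H)$ as in the definition of $\|a\|_{q,C}$, one has $\wh b(W)=\wh a(V_0)$, so $\|\wh b(W)\|=\|\wh a(U)\|$. Apply the first inequality in \eqref{transfer} to $W$, with both $S$ and $G$ replaced by $G/H$. It bounds $\|\wh b(W)\|$ by the norm of $\wh b(\lambda)$ on $L^q(G/H;E_0)$. Since $E_0$ is a subspace of an $L^q$-space, Fubini's theorem shows that this norm is at most $\|a\|_{q,C}$.
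\end{proof}

\begin{proof}[Proof of Theorem~\ref{contr}]
The first inequality is part of Lemma~\ref{semi}. For $p=2$ the second follows from Theorem~\ref{quant}. For $p\ne2$, let $U$ be given by Proposition~\ref{reduce}. Then $\wh j(U)=0$ for all $j\in J_\Lambda$ by Lemma~\ref{semi}. Proposition~\ref{isom} now gives the result, since $\|a\|_{q,C}=\|a\|_{p,C}$.

For the last assertion, let $T$ be the restriction to $S$ of the $\ell^p$-direct sum (the $c_0$-sum if $p=\infty$) of the representations $\lambda_C$ over all cosets $C\subset\Lambda$. Then $\|c\|_T=\sup_C\|c\|_{p,C}$ for all $c\in L^1(G)$. The one-point cosets show that $\Lambda\subset\Spu(T)$. The reverse inclusion follows from Lemma~\ref{semi}, because $\|\cdot\|_T$ vanishes on $K_\Lambda$.
\end{proof}

The following consequence extends the limit formula of \cite{Mus} and \cite{Zarr} to $L^p$-spaces. For $p=2$ it removes the Helson set hypothesis, and the Helson constant, from \cite[Corollary~4.3]{Sei}.

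\begin{cor}
Let $T$ be as in Theorem~\ref{contr}, and let $a\in L^1(S)$. If $p=2$, or if $\Spu(T)$ contains no coset with more than one element, then
$$\lim_{s\to\infty}\|T(s)\wh a(T)\|=\sup\{|\wh a(\chi)|:\chi\in\Spu(T)\}.$$
\end{cor}

For a $C_0$-semigroup with generator $A$, the condition on cosets says that $\sigma(A)\cap\ii\mathbb{R}$ contains no doubly infinite arithmetic progression. For a single operator there is a two-sided estimate as soon as the peripheral spectrum omits a point.

\begin{cor}\label{single}
Let $T$ be a contraction on an $L^p$-space, $1\le p\le\infty$, and suppose that $\Lambda:=\sigma(T)\cap\mathbb{T}$ is neither empty nor all of $\mathbb{T}$. Let $N$ be the largest $n$ such that $\Lambda$ contains a rotation of the set of $n$-th roots of unity. Then, for all $a\in\ell^1(\mathbb{Z}_+)$,
$$\max_\Lambda|\wh a|\le\lim_{n\to\infty}\|T^n\wh a(T)\|\le N^{|\frac12-\frac1p|}\max_\Lambda|\wh a|.$$
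\end{cor}

\begin{proof}
The number $N$ is finite because $\Lambda$ misses an arc. Every coset $C\subset\Lambda$ has $n\le N$ elements, and comparing the norms of $\ell^p_n$ and $\ell^2_n$ gives $\|a\|_{p,C}\le n^{|1/2-1/p|}\|a\|_{2,C}$. Now apply \eqref{coset}.
\end{proof}

\begin{rem}
The estimates in Corollary~\ref{single} do not involve $\|a\|_1$. They therefore extend to every operator in the norm closure of the polynomials in $T$, with $\wh a$ replaced by the Gelfand transform of that operator. The same is true of the bound $M^2m$ in Theorem~\ref{quant}, which thus contains the Hilbert space case of the theorem for Besov functions in \cite{BS2}.
\end{rem}

\section{Subspaces and local results}

On Hilbert space, the class of admissible spaces is closed under passing to subspaces, and the theorem has a counterpart for individual orbits \cite[Theorem~5.1]{Sei}. This final section shows that neither feature survives when $p\ne2$. The construction adapts Malliavin's method of disproving spectral synthesis (see \cite{Mal} and \cite[Chapter~7]{Rudin}) to an infinite tensor product of $L^p$-spaces.

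\begin{thm}\label{example}
Let $1\le p<\infty$ with $p\ne2$. There exist an invertible isometry $U$ of an $L^p$-space $Y$, a closed subspace $X=UX$ of $Y$ and $a\in\ell^1(\mathbb{Z}_+)$ such that, for $T:=U|_X$, the function $\wh a$ vanishes on $\sigma(T)$ but $\|T^n\wh a(T)\|=\|\wh a(T)\|>0$ for all $n\ge0$.
\end{thm}

\begin{proof}
Give $\mathbb{T}$ normalised Lebesgue measure. Let $F$ be the span of $z^{-1}$, $1$ and $z$ in $L^p(\mathbb{T})$, and let $\tau$ be rotation by $\pi$. For $h_0:=1+\varepsilon(z+z^{-1})$, Taylor expansion gives
$$\|h_0\|_p^p=1+p(p-1)\varepsilon^2+O(\varepsilon^4),\qquad\|\ee^{\ii\pi\tau/4}h_0\|_p^p=1+p\varepsilon^2+O(\varepsilon^4).$$
Since $p\ne2$, the $\pi$-periodic function $s\mapsto\|\ee^{\ii s\tau}h_0\|_p$ is non-constant for small $\varepsilon>0$. By moving to a point where it is maximal and normalising, one obtains $h\in F$ such that $w(s):=\|\ee^{\ii s\tau}h\|_p$ is continuous, $\pi$-periodic and non-constant, with $w\le w(0)=1$.

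Let $Y$ be the completed inductive limit of the spaces $L^p(\mathbb{T}^n)$ under the isometries $x\mapsto x\otimes h$. The maps $x\mapsto x/h^{\otimes n}$ identify $Y$ with $L^p$ of the infinite product of the probability measures with density $|h|^p$. Let $Y_0$ be the closure in $Y$ of the union of the spaces $F^{\otimes n}$, and let $\mathbf{h}\in Y_0$ be the image of $h$. Rotation by $\varphi$ in the $k$-th variable defines an invertible isometry $\rho_k(\varphi)$ of $Y$ which preserves $Y_0$.

Let $\mathcal{G}$ be the abelian group of operators on $Y_0$ generated by these rotations, and let $\mathcal{A}$ be the image of $\ell^1(\mathcal{G})$ in $\mathcal{B}(Y_0)$. With the quotient norm, $\mathcal{A}$ is a commutative Banach algebra. On $Y_0$,
$$\rho_k(\varphi)-I=\sum_{m=\pm1}\frac{\ee^{\ii m\varphi}-1}{3}\sum_{l=0}^2\ee^{-2\pi\ii ml/3}\rho_k(2\pi l/3),$$
so that
\begin{equation}\label{lip}
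\|\rho_k(\varphi)-I\|_{\mathcal{A}}\le2|\varphi|.
\end{equation}
Put $N_0:=1$ and choose real numbers $\theta_m$ and integers $N_m\ge N_{m-1}$ inductively as follows. Take $0<\theta_m\le2^{-m}/N_{m-1}$ such that $2\pi,\theta_1,\dots,\theta_m$ are rationally independent. Then use Kronecker's theorem to choose $N_m$ such that the points $n(\theta_1,\dots,\theta_m)$, $0\le n\le N_m$, form a $1/m$-net in $(\mathbb{R}/2\pi\mathbb{Z})^m$ for the $\ell^1$-distance.

By \eqref{lip}, the product $U:=\prod_k\rho_k(\theta_k)$ converges in $\mathcal{A}$. It also converges strongly on $Y$, because $\|\rho_k(\theta_k)x-x\|\le2\theta_k\|x\|$ for $x\in L^p(\mathbb{T}^n)$ and $k>n$. The same holds for the product of the inverses, so $U$ is an invertible isometry of $Y$ with $UY_0=Y_0$. If $\rho\in\mathcal{G}$ involves only the first $m$ variables, then \eqref{lip} and the choice of $N_m$ provide $n$ with $0\le n\le N_m$ and
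$$\|U^n-\rho\|_{\mathcal{A}}\le\frac2m+2N_m\sum_{k>m}\theta_k\le\frac2m+2^{1-m}.$$
Here $m$ may be taken arbitrarily large. Hence the contraction $a\mapsto\wh a(U)|_{Y_0}$ maps the unit ball of $\ell^1(\mathbb{Z}_+)$ onto a dense subset of the unit ball of $\mathcal{A}$, and it is therefore surjective.

Consider $A:=\sum_{k\ge1}k^{-2}\rho_k(\pi)\in\mathcal{A}$. For $t\in\mathbb{R}$,
$$\|\ee^{\ii tA}\mathbf{h}\|=\prod_{k\ge1}w(t/k^2).$$
There are a compact interval $I_0\subset(0,\pi)$ of positive length and $\delta>0$ such that $w\le\ee^{-\delta}$ on $I_0\cup(I_0-\pi)$. For large $|t|$, the number of $k$ for which $t/k^2$ lies in this set is at least a constant multiple of $|t|^{1/2}$. Thus $\|\ee^{\ii tA}\mathbf{h}\|=O(\exp(-\eta|t|^{1/2}))$ for some $\eta>0$. By the uniqueness theorem for Fourier transforms, there is $\xi\in\mathbb{R}$ such that, with $B:=A-\xi I$, the first of the vectors
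$$v:=\int_{\mathbb{R}}\ee^{\ii tB}\mathbf{h}\,\dd t,\qquad x:=\int_{\mathbb{R}}t\,\ee^{\ii tB}\mathbf{h}\,\dd t$$
is non-zero. Integration by parts gives $Bv=0$ and $Bx=\ii v$.

Choose $a\in\ell^1(\mathbb{Z}_+)$ with $\wh a(U)|_{Y_0}=B$, and let $X:=\Ker B^2\subset Y_0$. Then $UX=X$ and $\wh a(T)^2=0$, so $\wh a$ vanishes on $\sigma(T)$ by the spectral mapping theorem. However, $x\in X$ and $\wh a(T)x=\ii v\ne0$. Since $T$ is an isometry, the result follows.
\end{proof}

In particular, L\'eka's theorem does not extend to contractions on uniformly convex spaces. The example also rules out a local version of Theorem~\ref{main}. For the vector $x$ above, the holomorphic function $z\mapsto(z-T)^{-1}x$ solves $(z-U)y=x$ off $\sigma(T)$. So the unitary local spectrum $\Spu(U;x)$, as defined in \cite[Section~5]{Sei}, is contained in $\sigma(T)$. This yields the following.

\begin{cor}
Let $1\le p<\infty$ with $p\ne2$. There exist an invertible isometry $U$ of an $L^p$-space, a vector $x$ and $a\in\ell^1(\mathbb{Z}_+)$ such that $\wh a$ vanishes on $\Spu(U;x)$ but $\|U^n\wh a(U)x\|\not\to0$ as $n\to\infty$.
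\end{cor}

\end{document}
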